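# The nonlinear Dirac equation: Relativistic vortices of arbitrary winding with infinite lifetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct stable relativistic vortices of every winding number $\ell\ge1$ for the nonlinear Dirac equation of a Bose-Einstein condensate in a honeycomb optical lattice. The trap attracts the A sublattice in a disk and the B sublattice in a surrounding ring, and is tuned so that the vortex is the only bound state. For $\ell\ge2$ we obtain closed-form vortices of the massless equation and prove that they have no exponentially growing modes. With an arbitrarily small mass gap, the vortices of every winding are asymptotically stable under the full nonlinear evolution, against small localized perturbations with no symmetry. Interactions must be weak, but for $\ell\ge2$ the admissible strength does not shrink with the gap.

## I. Introduction

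Near a Dirac point of a honeycomb lattice, a Bose-Einstein condensate (BEC) obeys the nonlinear Dirac equation (NLDE). Haddad, O'Hara, and Carr [1] proposed a way to prepare its vortices and computed their lifetimes in a weak harmonic trap. They found up to 11.5 s for winding $\ell=1$ and at most 1.25 s for $\ell=2$. A later computation found complex Bogoliubov eigenvalues for every vortex type, with lifetimes of at most about 4 s [2]. Further vortices have since been constructed [3,4], and those of the planar Soler model are numerically unstable [5].

Rigorous stability theory faces the difficulty that the Dirac energy is unbounded in both directions. Asymptotic stability of small standing waves is known in three dimensions under spectral hypotheses [6,7], and in one dimension for quintic and higher nonlinearities [8]. For the planar honeycomb equation, recent work treats the decay of small equivariant solutions without a trap [9]. We know of no earlier proof that a vortex of this equation is stable.

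In this article we give such a proof for every winding, and we verify all spectral conditions for an explicit class of traps. The mechanism is relativistic. A multiply wound Schrödinger state has lower bound states into which it can decay. A Dirac well can be made deep enough that these states have left the gap through the negative continuum, so that only the vortex remains.

Zero-energy vortices of the linear Dirac equation, and the passage of levels through the gap, are known for scalar wells [10,11]. Our sublattice-selective trap removes the partner state of opposite angular momentum and the weakly bound $s$-wave state. The nonlinear argument uses the decomposition of Soffer and Weinstein [12], applied to the planar cubic Schrödinger equation by Kirr and Zarnescu [13]. The main new estimate is a resolvent bound that is uniform as the gap closes.

Section II fixes the model and its constraints, and Sec. III determines the spectrum of the trap. Section IV gives the vortices and their linear stability. Section V proves nonlinear stability, Sec. VI treats preparation, and Sec. VII concludes. Two appendices prove the linear estimates.

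## II. Physical parameters and constraints

We work at one Dirac point, as in Ref. [1], set $\hbar=c_l=1$, and absorb the interaction $U$ into $\psi=(\psi_A,\psi_B)^T$. The NLDE is

$$i\partial_t\psi=(D+m\sigma_z+V)\psi+N(\psi),\qquad D=-i(\sigma_x\partial_x+\sigma_y\partial_y),\qquad N(\psi)=|\psi|^2\psi .\tag{1}$$

Products, moduli, and real parts of spinors are taken **componentwise** throughout. The mass $m\ge0$ is the sublattice asymmetry used in Ref. [1] during preparation.

Fix $\ell\ge1$ and put $n=\ell-1$. Choose smooth radial functions $p,q\ge0$. We take $p$ nonincreasing and zero for $r\ge R_1$, and $q$ supported in $R_2\le r\le R_3$, where $R_1<R_2$. Define

$$V_0=-\mathrm{diag}(p,q),\qquad \mathcal H_0=D+m\sigma_z,\qquad \mathcal H=\mathcal H_0+V_0,$$

$$\alpha_k=\int_0^\infty p\,r^{2k+1}dr,\qquad \beta_k=\int_0^\infty q\,r^{-2k-1}dr,\qquad s_k=\alpha_k\beta_k\quad(k\ge0).$$

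We use $\beta_k$ for negative $k$ as well. Since $s_{k+1}\le(R_1/R_2)^2s_k$, the $s_k$ strictly decrease. Our constraints are

$$s_n=1,\qquad m<m_*\equiv\min\Big\{\frac{1-s_{n+1}}{\bar p},\ \frac{1-1/s_{n-1}}{\bar q}\Big\},\tag{2}$$

where $\bar p=p(0)R_1^2/2$ and $\bar q=\int_0^\infty q\,r\,dr$. The second entry is omitted for $n=0$. Any pair of nonzero profiles satisfies $s_n=1$ after rescaling its depth. Table I gives an example.

| Parameter | Value for $\ell=2$ | At $R=5\ \mu$m |
|---|---|---|
| A-sublattice well | $p=16/(3R)$ for $r<R$ | 4.3 nK |
| B-sublattice ring | $q=2/R$ for $R<r<2R$ | 1.6 nK |
| Largest mass | $m_*=7/(32R)$ | 0.18 nK |

TABLE I. *A trap for a doubly wound vortex.* Here $s_0=(16/3)\ln2$, $s_1=1$, and $s_2=5/12$. Smoothing and separating the steps changes these numbers arbitrarily little. The last column uses the value of $c_l$ in Ref. [1].

Below, $\mathcal M$ is a compact subset of $[0,m_*)$, required to exclude $0$ when $\ell=1$. "Uniform" means uniform for $m\in\mathcal M$. Other constants, including those implied by $\lesssim$, may depend on $m$. We write $\langle r\rangle=(1+r^2)^{1/2}$.

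## III. Trap construction

Channel $k\in\mathbb Z$ consists of the spinors $(a(r)e^{ik\theta},\,ib(r)e^{i(k+1)\theta})^T$. With $X=r^{-k}a$ and $Y=r^{k+1}b$, the equation $\mathcal H\psi=E\psi$ reads

$$X'=-(q+E+m)\,r^{-2k-1}Y,\qquad Y'=(p+E-m)\,r^{2k+1}X.\tag{3}$$

The regular solution starts from $(X,Y)=(1,0)$ if $k\ge0$, and from $(0,1)$ if $k<0$.

For $m=E=0$ the system integrates exactly, because $p$ and $q$ have disjoint supports. For $r\ge R_3$,

$$(a,b)=\big((1-s_k)r^k,\ \alpha_kr^{-k-1}\big)\ \ (k\ge0),\qquad (a,b)=\big(-\beta_kr^k,\ r^{-k-1}\big)\ \ (k<0).\tag{4}$$

Only channel $n$ decays. There the solution is

$$a=r^{\ell-1}\Big(1-\alpha_n\int_0^r q\,s^{1-2\ell}ds\Big),\qquad b=r^{-\ell}\int_0^r p\,s^{2\ell-1}ds,\tag{5}$$

which is normalizable for $\ell\ge2$.

**Theorem 1.** *For $0<m<m_*$, the operator $\mathcal H$ has exactly one eigenvalue $E$. It is simple, $|E|<m$, and its eigenfunction $\varphi$ lies in channel $n$ with $a,b>0$ for $r>0$. There is no nonzero bounded solution at the energies $\pm m$. For $m=0$ and $\ell\ge2$, the only eigenfunction is (5).*

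*Proof.* For $|E|>m$, the exterior solutions are oscillating Bessel functions and are not normalizable. Together with (4), this settles $m=0$.

Let $m>0$ and $|E|\le m$. The angle defined by $\tan\vartheta=b/a$ obeys

$$\vartheta'=-\frac{2k+1}{r}\sin\vartheta\cos\vartheta+(p+E-m)\cos^2\vartheta+(q+E+m)\sin^2\vartheta.\tag{6}$$

The regular angle $\vartheta_{\rm reg}$ starts at $0$ for $k\ge0$ and at $\pi/2$ for $k<0$. The decaying exterior solution is

$$(a,b)\propto\big((E+m)K_k(\kappa r),\ \kappa K_{k+1}(\kappa r)\big),\qquad \kappa=\sqrt{m^2-E^2}.\tag{7}$$

Its angle $\vartheta_{\rm ext}(R_3)\in[0,\pi/2]$ extends continuously to $E=\pm m$, where it describes the unique bounded exterior solution. By Sturm comparison, $\Delta_k(E)=\vartheta_{\rm reg}(R_3)-\vartheta_{\rm ext}(R_3)$ is strictly increasing. A bounded solution exists exactly when $\Delta_k(E)\in\pi\mathbb Z$. It therefore suffices to examine the endpoints.

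(i) *$-\pi<\Delta_k<\pi$ for all $k$.* Equation (6) forbids downward crossings of $-\pi/2$, which gives the lower bound. At $E=m$, integrating (3) over $r\le R_1$ gives $X\ge1-m\bar p>0$ for $k\ge0$, and $Y\ge1-m\bar p>0$ for $k<0$. Hence $\vartheta_{\rm reg}(R_1)<\pi$. Beyond $R_1$, the constant $\pi$ solves (6) and cannot be reached.

(ii) *$\Delta_k(m)<0$ for $k>n$.* While $X>0$ we have $X\le1$ and $0\le Y\le\int_0^rp\,s^{2k+1}ds$. Thus $X\ge1-s_k-m\bar p/k>0$ on the whole half-line. The bounded exterior solution has $X(\infty)=0$ and $Y>0$, so its angle is larger.

(iii) *$\Delta_k(-m)>0$ for $k<n$.* For $k<0$, the regular angle cannot fall below $\pi/2$, and $q$ pushes it strictly above.

For $0\le k<n$, continue the exterior solution $(X,Y)=(0,1)$ inward. On $r\ge R_1$ it has $X\ge0$ and $Y\ge1$. On $r\le R_2$, $X$ is a constant $X_0\ge\beta_k$. Set

$$Y_1=1+2m\int_0^\infty r^{2k+1}X\,dr=1+\frac{m}{k+1}\int_0^\infty q\,Y\,r\,dr .$$

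On the support of $q$ we have $Y\le Y_1$, so $Y_1\le(1-m\bar q)^{-1}<s_k$. Then $Y(0)=Y_1-\alpha_kX_0<0$. The exterior angle tends to $-\pi/2$ at the origin, and so lies below the regular one.

(iv) *$\Delta_n(-m)<0<\Delta_n(m)$.* The angle of (5) equals $\pi/2$ at $R_3$. Relative to that problem, the right side of (6) gains $2m\sin^2\vartheta$ at $E=m$ and loses $2m\cos^2\vartheta$ at $E=-m$. At $E=-m$ the exterior angle is $\pi/2$. Comparison gives the claim.

These four statements leave exactly one bounded solution, in channel $n$, with $|E|<m$ and $\Delta_n(E)=0$. Its angle ends in $(0,\pi/2)$ and cannot cross $\pm\pi/2$ downward, so $a>0$. Since $p$ is nonincreasing, $Y$ first rises and then falls. It is positive at large $r$, so $b>0$. ∎

Normalize $\|\varphi\|_2=1$ and let $P_c=1-\varphi\langle\varphi,\cdot\rangle$. We shall use the uniform bounds

$$|\nabla^j\varphi|\le C_j\langle r\rangle^{-\ell}e^{-cmr}.\tag{8}$$

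To prove them, note that $E$ and the regular solution are continuous in $m$. By (7), $b\le Cr^{-\ell}e^{-\kappa r/2}$ and $a/b\le[(m+E)/(m-E)]^{1/2}$ outside the trap. It remains to keep $|E|/m$ away from $1$ as $m\to0$.

Let $\varphi^0$ be the massless eigenfunction, whose A component has compact support. The identity $m\langle\varphi^0,\sigma_z\varphi\rangle=E\langle\varphi^0,\varphi\rangle$ and dominated convergence give $E/m\to\langle\varphi^0,\sigma_z\varphi^0\rangle\in(-1,1)$. This proves (8) for $j=0$. Interior elliptic estimates give the derivatives.

## IV. Vortex solutions and linear stability analysis

For $g\ge0$, let the physical trap include the mean field of the vortex:

$$V=V_0-g\,\mathrm{diag}(|\varphi_A|^2,|\varphi_B|^2).\tag{9}$$

Then

$$\psi=\sqrt g\,\varphi\,e^{-iEt}\tag{10}$$

solves (1) exactly. Its components wind $\ell-1$ and $\ell$ times, and its azimuthal current is $2gab\ge0$. The parameter $g$ is proportional to the interaction strength times the atom number. For $m=0$, Eq. (5) gives both the vortex and the trap in closed form.

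Introduce the weight $w=\langle r\rangle^{3/2}\langle mr\rangle^5$ and the norms $\|f\|_{k,\pm}=\|w^{\pm1}f\|_{H^k}$. Appendix A proves the key estimate

$$\sup_{m\in\mathcal M}\ \sup_{\mathrm{Im}\lambda\ne0}\big\|w^{-1}(\mathcal H-\lambda)^{-1}P_c\,w^{-1}\big\|_{L^2\to L^2}<\infty.\tag{11}$$

Write $\mathcal U(t)=e^{-it\mathcal H}P_c$ and $\mathcal GF=-i\int_0^t\mathcal U(t-s)F(s)\,ds$. By Plancherel's theorem in $t$, Eq. (11) gives Kato's smoothing estimates [14]. With a uniform constant $C_0$, chosen larger than (11), these are

$$\|\mathcal GF\|_{L^2_t(k,-)}\le C_0\|F\|_{L^2_t(k,+)},\tag{12}$$

$$\|\mathcal U(t)f\|_{L^2_t(k,-)}\le C_0\|f\|_{H^k},\qquad \Big\|\int\mathcal U(-s)F(s)\,ds\Big\|_{H^k}\le C_0\|F\|_{L^2_t(k,+)}.\tag{13}$$

They hold for $0\le k\le6$. Indeed, ellipticity makes $\|f\|_{k,\pm}$ uniformly equivalent to $\sum_{j\le k}\|w^{\pm1}\mathcal H^jf\|_2$, and $\mathcal H$ commutes with $\mathcal U$.

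For $z\in\mathbb C$, define the real-linear operator

$$B_z\eta=|z\varphi|^2\eta+(z\varphi)^2\bar\eta=2z\varphi\,\mathrm{Re}(\overline{z\varphi}\,\eta).$$

By (8), and after enlarging $C_0$,

$$\|B_z\eta\|_{k,+}\le C_0|z|^2\|\eta\|_{k,-},\qquad \mathrm{Im}\langle z\varphi,B_z\eta\rangle=0,\qquad B_z(iz\varphi)=0.\tag{14}$$

We fix the interaction threshold

$$g_*=1/(32C_0^2).$$

It is the same for all $m\in\mathcal M$. For $\ell\ge2$, the interaction energy may therefore exceed the gap by any factor.

Linearizing $\psi=e^{-iEt}(\sqrt g\varphi+\chi)$ gives the relativistic linear stability equations in time-dependent form,

$$i\partial_t\chi=(\mathcal H-E)\chi+B_{\sqrt g}\chi.\tag{15}$$

**Theorem 2.** *Let $m\in\mathcal M$ and $0<g\le g_*$. The case $m=0$ is allowed when $\ell\ge2$. Every $L^2$ solution of (15) satisfies*

$$\|\chi(t)\|_2\le C(1+|t|)\|\chi(0)\|_2 .$$

*In particular, all Bogoliubov frequencies are real. If $\mathrm{Re}\langle\varphi,\chi(0)\rangle=0$, so that the atom number is unchanged to first order, then $P_c\chi$ stays bounded.*

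*Proof.* The two time directions are alike, so take $t\ge0$. Write $\chi=(c_1+ic_2)\varphi+\xi$ with $c_1,c_2$ real and $\xi=P_c\chi$. By (14), $c_1$ is constant and $c_2$ drops out of $B_{\sqrt g}\chi$. Hence

$$e^{-iEt}\xi=\mathcal U(t)\xi(0)+\mathcal G\big[e^{-iEs}B_{\sqrt g}(c_1\varphi+\xi)\big].$$

Since $C_0^2g<1$, the term containing $\xi$ can be absorbed using (12). With (13), we obtain

$$\|\xi\|_{L^2([0,t];0,-)}+\|\xi(t)\|_2\le C\big(\|\chi(0)\|_2+|c_1|\sqrt t\big).$$

Integrating $\dot c_2=-\langle\varphi,B_{\sqrt g}(c_1\varphi+\xi)\rangle$ completes the proof. ∎

## V. Nonlinear stability

Now fix $m>0$ in $\mathcal M$ and $0\le g\le g_*$, and keep the trap (9) fixed. A perturbation can change the atom number, so we first construct the neighboring vortices.

We seek $Q[z]=z(\varphi+h(|z|^2))$ with frequency $E+e(|z|^2)$. Here $h\perp\varphi$ lies in channel $n$, has real radial amplitudes, and belongs to $\mathcal X=\{f:w^2f\in H^6\}$. With $s=|z|^2$, the stationary equation becomes

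$$h=-(\mathcal H-E-e)^{-1}P_c\Phi,\qquad e=\langle\varphi,\Phi\rangle,\qquad \Phi=\big(s|\varphi+h|^2-g|\varphi|^2\big)(\varphi+h).$$

At $s=g$ it is solved by $h=0$. Near $E$, the reduced resolvent is bounded on $\mathcal X$, because its kernel decays exponentially.

The linearization in $h$ is $1+(\mathcal H-E)^{-1}P_cB_{\sqrt g}$. This is a compact perturbation of the identity, and it is injective by (11) and (14). The implicit function theorem gives smooth $h(s)$ and $e(s)$ near $s=g$, with $\|h\|_{\mathcal X}\lesssim|s-g|$.

**Theorem 3.** *There are $\delta,\varepsilon_0>0$ with the following property. Let $\psi(0)=Q[z_0]+\chi_0$, where*

$$\big||z_0|^2-g\big|\le\delta,\qquad \varepsilon\equiv\|\chi_0\|_{H^6}+\|\chi_0\|_{W^{6,1}}\le\varepsilon_0 .$$

*No symmetry of $\chi_0$ is assumed. Then the solution of (1) exists for all $t\ge0$ and has the form $\psi=Q[z(t)]+\eta(t)$, with*

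$$\big||z(t)|-|z_0|\big|+\|\eta(t)\|_{H^6}\lesssim\varepsilon,\qquad \|\eta(t)\|_\infty\lesssim\varepsilon\langle t\rangle^{-3/4}.$$

*Moreover, $|z(t)|$ converges, and $e^{it\mathcal H}\eta(t)$ converges in $H^6$, as $t\to\infty$.*

The proof uses two decay estimates. The first is the standard Klein-Gordon estimate, and the second is proved in Appendix B:

$$\|e^{-it\mathcal H_0}f\|_\infty\lesssim\langle t\rangle^{-1}\|f\|_{W^{3,1}},\tag{16}$$

$$\|\mathcal U(t)f\|_{k,-}\lesssim\omega(t)\|f\|_{k,+},\qquad \omega(t)=\langle t\rangle^{-1}\ln^{-2}(2+|t|).\tag{17}$$

Since $\omega$ is integrable, the identity $\mathcal U(t)=P_ce^{-it\mathcal H_0}-i\int_0^t\mathcal U(t-s)V_0e^{-is\mathcal H_0}ds$ then gives

$$\|\mathcal U(t)f\|_{3,-}\lesssim\langle t\rangle^{-1}\|f\|_{W^{6,1}}.\tag{18}$$

*Proof of Theorem 3.* Equation (1) is locally well posed in $H^6$ and conserves $\|\psi\|_2$. Put $z=\langle\varphi,\psi\rangle$ and $\eta=\psi-Q[z]=P_c\eta$. Then $\eta(0)$ is $O(\varepsilon)$ in $H^6\cap W^{6,1}$.

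We work on an interval $[0,T_1]$ on which $\big||z|^2-g\big|\le2\delta$ and the quantity

$$\mathcal N=\sup_{t\le T_1}\Big(\|\eta\|_{H^6}+\langle t\rangle^{1/2}\|\eta\|_4+\langle t\rangle^{3/4}\|\eta\|_\infty\Big)$$

is small. Write $\varepsilon_1=\varepsilon+\mathcal N^3$. We show that $\mathcal N\lesssim\varepsilon_1$, with a constant independent of $T_1$.

*Step 1: equations of motion.* Set

$$F=N(Q+\eta)-N(Q)-g|\varphi|^2\eta=B_z\eta+N(\eta)+F_1 .$$

The remainder $F_1$ consists of linear terms with localized coefficients of size $O(\delta)$, and the quadratic terms $2Q|\eta|^2+\bar Q\eta^2$. Projecting (1) gives $i\dot z=(E+e)z+\langle\varphi,F\rangle$ and

$$i\partial_t\eta=\mathcal H\eta+P_c\big(N(\eta)+L\big),\qquad L=B_z\eta+F_1-\langle\varphi,F\rangle h-2izh'\,\mathrm{Im}\langle z\varphi,F\rangle .$$

By (14), $B_z\eta$ does not contribute to the last term. Thus

$$\|L-B_z\eta\|_{k,+}\lesssim(\delta+\mathcal N)\|\eta\|_{k,-}\qquad(k=3,6).$$

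For small $\delta$ we have $C_0^2|z|^2\le1/16$. Hence, for small $\delta$ and $\mathcal N$,

$$C_0\|L\|_{k,+}\le\tfrac18\|\eta\|_{k,-}\qquad(k=3,6).\tag{19}$$

The Gagliardo-Nirenberg inequalities give

$$\|N(\eta)\|_{H^6}\lesssim\|\eta\|_\infty^2\|\eta\|_{H^6}\lesssim\mathcal N^3\langle t\rangle^{-3/2},\qquad \|N(\eta)\|_{W^{6,1}}\lesssim\|\eta\|_4^2\|\eta\|_{H^6}\lesssim\mathcal N^3\langle t\rangle^{-1}.\tag{20}$$

*Step 2: Sobolev norm.* Write $\eta=\xi+\mathcal GL$, where $\xi=\mathcal U(t)\eta(0)+\mathcal GN(\eta)$. Equations (13) and (20) give $\|\xi\|_{L^2_t(6,-)}\lesssim\varepsilon_1$. We absorb $\mathcal GL$ using (12) and (19), and then apply (13) again. The result is

$$\|\eta\|_{L^2_t(6,-)}+\sup_t\|\eta\|_{H^6}\lesssim\varepsilon_1.\tag{21}$$

*Step 3: local decay.* By (18) and (20), $\|\xi(t)\|_{3,-}\lesssim\varepsilon_1\langle t\rangle^{-4/5}$. The constant in (17) is not uniform in $m$, so we cannot absorb $\mathcal GL$ pointwise in time. We use long time blocks instead.

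Let $y_j$ be the $L^2_t(3,-)$ norm of $\eta$ on $[j\tau,(j+1)\tau]\cap[0,T_1]$, with $\tau\ge2$ and $y_{-1}=0$. Use (12) for the source on the last two blocks, and (17) for all earlier blocks. This gives

$$y_j\le C_\tau\varepsilon_1(1+j)^{-4/5}+\tfrac18(y_j+y_{j-1})+C\sum_{d=1}^{j-1}\frac{y_{j-1-d}}{d\ln^2(d\tau)},$$

where $C$ does not depend on $\tau$. Let $y_*=\sup_j(1+j)^{4/5}y_j$. Splitting the sum at $d=j/2$, we find

$$y_*\le C_\tau\varepsilon_1+\Big(\frac38+\frac{C'}{\ln\tau}\Big)y_* .$$

Fix $\tau$ large. Then $y_*\lesssim\varepsilon_1$. Substituting this back into $\eta=\xi+\mathcal GL$ and using (17), we obtain

$$\|\eta(t)\|_{3,-}\lesssim\varepsilon_1\langle t\rangle^{-4/5}.\tag{22}$$

*Step 4: global decay.* Rewrite the equation as

$$i\partial_t\eta=\mathcal H_0\eta+N(\eta)+L_1,\qquad L_1=V_0\eta+P_cL-\langle\varphi,N(\eta)\rangle\varphi .$$

By (20) and (22), both sources are $O(\varepsilon_1\langle t\rangle^{-4/5})$ in $W^{3,1}$. Equation (16) then gives $\|\eta\|_\infty\lesssim\varepsilon_1\langle t\rangle^{-3/4}$.

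For the $L^4$ norm, take $t\ge2$; earlier times follow from (21). Divide $[0,t]$ into $[t/2,t],[t/4,t/2],\dots$, ending with an initial interval of length between 1 and 2. Let $v_J$ be the free Duhamel integral over one such interval $J$, of length $T$. By (16),

$$\|v_J\|_\infty\lesssim\varepsilon_1t^{-1}T^{1/5}\ln(2+T).$$

In $L^2$, the cubic source contributes $O(\varepsilon_1T^{-1/2})$. The squared norm of the contribution of $L_1$ is at most

$$C\iint_{J\times J}\langle s-s'\rangle^{-1}\|L_1(s)\|_1\|L_1(s')\|_{W^{3,1}}\,ds\,ds'\lesssim\varepsilon_1^2T^{-3/5}\ln(2+T).$$

Hölder's inequality now gives

$$\|v_J\|_4\lesssim\varepsilon_1t^{-1/2}T^{-1/20}\ln(2+T),$$

which is summable over the dyadic lengths $T$. The free evolution of $\eta(0)$ is $O(\varepsilon t^{-1/2})$ in $L^4$. Altogether, $\mathcal N\lesssim\varepsilon+\mathcal N^3$.

*Step 5: conclusion.* Conservation of norm reads

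$$\|\psi(0)\|_2^2=|z|^2\big(1+\|h\|_2^2\big)+2\,\mathrm{Re}\langle zh,\eta\rangle+\|\eta\|_2^2.\tag{23}$$

The first term on the right has derivative $1+O(\delta)$ with respect to $|z|^2$. Comparing with $\|Q[z_0]\|_2^2$ gives

$$\big||z|^2-|z_0|^2\big|\lesssim(|z|+|z_0|)(\varepsilon+\mathcal N)+(\varepsilon+\mathcal N)^2 .$$

It follows that $\big||z|-|z_0|\big|\lesssim\varepsilon+\mathcal N$. For small $\varepsilon_0$, a continuity argument gives $T_1=\infty$ and $\mathcal N\lesssim\varepsilon$.

By (13) and (19)–(21), $e^{it\mathcal H}\eta(t)$ is Cauchy in $H^6$. In particular $\|\eta\|_2$ converges. The cross term in (23) tends to zero by (22), so $|z|$ converges. ∎

The scaling $\psi\mapsto\Lambda^{-1/2}\psi(t/\Lambda,\mathbf r/\Lambda)$ divides $V$ and $m$ by $\Lambda$ and multiplies $g$ by $\Lambda$. Any prescribed atom number is therefore covered by a sufficiently wide trap.

## VI. Preparation of vortices

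Take $m>0$ and $g=z_0=0$, so that the trap is simply $V_0$. Theorem 3 then applies to every small localized initial state. Each one separates into a state $Q[z]$ in the channel of winding $\ell$ and radiation that leaves the trap.

In this case $|z|\lesssim\varepsilon$, so $\|L\|_{6,+}\lesssim\varepsilon^2\|\eta\|_{6,-}$. Equations (13), (20), and (21) give $e^{it\mathcal H}\eta(t)=P_c\psi(0)+O(\varepsilon^3)$. From (23),

$$\lim_{t\to\infty}|z(t)|^2=|\langle\varphi,\psi(0)\rangle|^2+O(\varepsilon^4).$$

A narrow off-center cloud on the A sublattice, with constant phase, has nonzero overlap with $\varphi$. At small amplitude it therefore leaves behind a vortex of winding $\ell$. The trap selects the winding, and no phase imprinting is needed.

## VII. Conclusion

We have shown that the honeycomb NLDE supports vortices of every winding with infinite mean-field lifetime. For $\ell\ge2$ they are explicit and linearly stable at zero mass. For every $\ell\ge1$ and $0<m<m_*$ they are asymptotically stable.

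These are localized vortices in a designed trap, and our theorems do not apply to the harmonically trapped solutions of Ref. [1]. We have not computed $g_*$. The allowed perturbation size $\varepsilon_0$ depends on $m$, and we do not claim nonlinear stability at $m=0$. Thermal losses and scattering between Dirac points lie outside Eq. (1).

## Appendix A: Resolvent bound uniform in the mass

We prove (11). Taking adjoints, we may assume $\mathrm{Im}\lambda>0$. The free resolvent is

$$\mathcal R_0(\lambda)=(D+m\sigma_z+\lambda)G_\kappa ,$$

where $G_\kappa$ has kernel $K_0(\kappa\rho)/2\pi$, with $\rho=|\mathbf r-\mathbf r'|$, $\kappa^2=m^2-\lambda^2$, and $\mathrm{Re}\,\kappa>0$.

**Large energies.** We use the following result of Erdoğan, Goldberg, and Green [15, Theorem 1.2 and Corollary 1.3]. Let $V_0$ be real, Hermitian, continuous, and $O(r^{-1-\epsilon})$, and let $\sigma>1/2$. Then $\langle r\rangle^{-\sigma}(D+V_0-\lambda)^{-1}\langle r\rangle^{-\sigma}$ is bounded uniformly in a region $|\mathrm{Re}\lambda|>\lambda_1$, $0<\mathrm{Im}\lambda<c|\mathrm{Re}\lambda|$. The trivial bound $1/\mathrm{Im}\lambda$ covers the remaining large $\lambda$.

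The operator $\mathcal R_0(\lambda)$ differs from the massless free resolvent at $i\kappa$ by $(m\sigma_z+\lambda-i\kappa)G_\kappa$. This is uniformly $O(1/|\lambda|)$ in the same weighted norm [16]. A Neumann series therefore extends the bound to all $m\in\mathcal M$. Inserting $P_c$ adds only a bounded pole term.

**Bounded energies.** Split $\mathcal R_0=\Gamma+S$. Here $\Gamma$ has the constant kernel

$$\mathrm{diag}(\gamma_A,\gamma_B)=\frac{\ln(m/\kappa)}{2\pi}\,\mathrm{diag}(\lambda+m,\lambda-m)$$

if $|\lambda|\le2m$, and $\Gamma=0$ otherwise. For $|\lambda|\le2m$ we have $|K_0(\kappa\rho)+\ln(\kappa/m)|\le C(1+|\ln m\rho|)$. For $|\lambda|>2m$ we have $|\lambda\pm m|\le C|\kappa|$. The usual bounds on $K_0$ and $K_1$ then give, uniformly,

$$|S(\mathbf r,\mathbf r')|\le C\big[\rho^{-1}+\rho^{-1/2}+m\ln(2+m\rho)\big].\tag{A1}$$

Put $v=\langle r\rangle^{7/8}\langle mr\rangle^5\le w$. Then $v^{-1}Sv^{-1}$ is uniformly bounded on $L^2$. To see this, use Young's inequality for $\rho<1$ and the Hilbert-Schmidt norm for $\rho>1$; the last term of (A1) contributes $O(m^{3/4})$. By (8), $v\varphi$ is dominated by a fixed $L^2$ function.

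For $u=(\mathcal H-\lambda)^{-1}P_cf$ we have

$$u=\mathbf c+S\tilde f,\qquad \tilde f=P_cf-V_0u,\qquad \mathbf c=\Gamma\tilde f,$$

where $\mathbf c$ is a constant spinor. Let $\Omega$ be the disk $r<R_3+1$. It suffices to prove the uniform bound $\|u\|_{L^2(\Omega)}\le C\|wf\|_2$. This bounds $v^{-1}S\tilde f$, then $\mathbf c$, and finally $w^{-1}u$.

Suppose the bound fails. Then there is a sequence with $\|u_j\|_{L^2(\Omega)}=1$, $\|wf_j\|_2\to0$, $m_j\to m$, and $\lambda_j\to\lambda$. The $\mathbf c_j$ are bounded. By (A1) and dominated convergence, a subsequence of the $S_j$ converges in norm on bounded sets to a compact operator. Hence a subsequence of the $u_j$ converges in $L^2_{\rm loc}$ to a nonzero $u$ with $(\mathcal H-\lambda)u=0$.

The channel-$n$ part of $u$ is orthogonal to $\varphi$. For $u_j-\mathbf c_j$, the inner product passes to the limit because $v\varphi$ is dominated. The constant spinor has no channel-$n$ part when $\ell\ge2$. When $\ell=1$, the eigenfunctions converge in $L^1$. The same facts show that $\int\tilde f_j\to I\equiv-\int V_0u$ along those $j$ with $m_j>0$.

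There are three cases.

*(a) $\lambda\ne\pm m$.* Here $u=-\mathcal R_0(\lambda+i0)V_0u$. Off the continuous spectrum, $u$ is an eigenfunction orthogonal to $\varphi$, so $u=0$. On the continuous spectrum, $u$ is outgoing. In each channel the flux $r\,\mathrm{Im}(\bar ab)$ is constant and vanishes at the origin, whereas a nonzero outgoing Hankel wave carries flux. Again $u=0$.

*(b) $\lambda=\pm m\ne0$.* At $\lambda=m$ we have $|\gamma_A|\to\infty$ while $\mathbf c_j$ stays bounded, so $I_A=0$. The only growing term of $S\tilde f$ is proportional to $I_A\ln r$, so $u$ is bounded. Theorem 1 gives $u=0$. At $\lambda=-m$, exchange A and B.

*(c) $m=\lambda=0$.* Here $u=\mathbf c-D^{-1}V_0u=\mathbf c+O(1/r)$. By (4), all channels except $n$, $0$, and $-1$ vanish. Channel $n\ge1$ vanishes by orthogonality.

Along the sequence, either $\Gamma=0$ or, with $\nu=\lambda_j/m_j$ and $|\nu|\le2$,

$$\gamma_A=-\frac{m_j}{2\pi}\ln|1-\nu|+O(m_j),\qquad \gamma_B=\frac{m_j}{2\pi}\ln|1+\nu|+O(m_j).$$

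We may thus assume that $\gamma_A$ has a limit in $[0,\infty]$ and $\gamma_B$ a limit in $[-\infty,0]$.

In channel $0$, the exterior solution is $a=c_A$, $b=I_A/2\pi r$. Therefore $b=0$ or $a/b\ge0$. In channel $-1$, it is $ib=c_B$, $ia=-I_B/2\pi r$. Therefore $a=0$ or $b/a\ge0$. But (4) gives $a/b<0$ in both channels, since $s_0>1$ and $\beta_{-1}>0$. Both channels vanish.

Every case contradicts $u\ne0$, which proves (11). ∎

## Appendix B: Local decay

The rate in (17) is known for the planar Dirac operator with regular thresholds [17,18]. We derive it from (11), in the form without loss of derivatives that Sec. V needs. It suffices to take $k=0$. Fix $m>0$, so that $w$ is comparable to $\langle r\rangle^{13/2}$. All operator norms below include a factor $w^{-1}$ on each side.

Let $\mathcal R=(\mathcal H-\lambda)^{-1}$, $A=1-\mathcal RV_0$, and $\tilde A=1-V_0\mathcal R$. Then $\mathcal R=A\mathcal R_0=\mathcal R_0\tilde A$, and

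$$\mathcal R'=A\mathcal R_0'\tilde A,\qquad \mathcal R''=A\mathcal R_0''\tilde A-2A\mathcal R_0'V_0A\mathcal R_0'\tilde A.\tag{B1}$$

Away from $\pm m$, the operator $\mathcal R_0$ and its first two derivatives are bounded up to the real axis, including at high energy [16]. By (11) and (B1), the same holds for $\mathcal RP_c$, which is analytic at $E$.

Near $\zeta\equiv\lambda-m=0$, the expansion of $K_0$ gives

$$\mathcal R_0=\gamma\,\mathsf e\otimes\mathsf e+S_1,\qquad \gamma=-\frac{m}{2\pi}\ln(-\zeta),\qquad \mathsf e=(1,0)^T .$$

Here $S_1$ is bounded and $\|S_1^{(j)}\|\lesssim|\zeta|^{1/2-j}$ for $j=1,2$. Since $\mathcal R=A\mathcal R_0=\mathcal R_0\tilde A$ is bounded, both $A\mathsf e$ and $\tilde A^*\mathsf e$ are $O(1/|\gamma|)$. Equation (B1) now yields

$$\|(\mathcal RP_c)^{(j)}\|\lesssim|\zeta|^{-j}\ln^{-2}(1/|\zeta|),\qquad j=1,2.\tag{B2}$$

The threshold $-m$ is treated in the same way.

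Using a smooth cutoff on the real axis, write $w^{-1}\mathcal RP_cw^{-1}=\mathcal T_1+\mathcal T_2$. The part $\mathcal T_1$ is bounded with two derivatives, and $\mathcal T_2$ is supported near $\pm m$.

For large $t>0$, the inverse Fourier transform of $\mathcal T_2$ is $O(\omega(t))$. To see this, deform the contour onto upper semicircles of radius $1/t$ about the thresholds. Integrate by parts once along the whole contour and once more on its real portions, and apply (B2).

Finally, let $\varsigma(t)$ rise smoothly from $0$ to $1$ on $[0,1]$. The Fourier transform in time of $w^{-1}\varsigma(t)\mathcal U(t)f$ is $-i(\mathcal T_1+\mathcal T_2)\hat F$, where $F=\varsigma'\,w\,e^{-it\mathcal H}f$. Since $[\mathcal H,w]=O(w)$, the flow is bounded in the norms $\|\cdot\|_{0,\pm}$ over unit times. Thus $F$ is supported in $[0,1]$ and has norm $O(\|wf\|_2)$.

The contribution of $\mathcal T_1$ is square integrable in time after multiplication by $\langle t\rangle^2$. That of $\mathcal T_2$ is $O(\omega(t))$. Consequently

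$$\|\mathcal U(\cdot)f\|_{L^2([t-1,t];0,-)}\lesssim\omega(t)\|wf\|_2 .$$

Boundedness of the flow over unit times turns this into (17). ∎
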